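\documentclass[twocolumn,prl,10pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Thresholds for ballistic magnetic heat pulses in the phonon temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat pulse experiments on spin chain compounds record the phonon temperature.
Zavitsanos and Zotos found, in a numerical example, that ballistic magnetic
carriers can imprint two counter-propagating peaks on it. We derive conditions
for this to happen in their advection-diffusion model. In an unbounded sample
the peaks require $c_p/c_m+\sqrt{\kappa_p/\tilde\kappa_m}<1$, where $c_p,c_m$
are the phonon and magnetic specific heats and $\kappa_p,\tilde\kappa_m$ the
corresponding conductivities. The threshold $c_m=c_p$ is exact, and below it
the peaks are absent for every distribution of magnetic velocities. For large
$c_m/c_p$ the threshold velocity is fixed to within a factor of two. We also
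obtain an explicit parameter range where the peaks do occur and their exact
onset time in the absence of phonon diffusion. For $c_m\ge c_p$ we find the
exact sample length below which the rear-face signal keeps oscillating about
its final value.
\end{abstract}
\maketitle

In several quasi-one-dimensional magnets a large part of the heat is carried by
spin excitations \cite{hess}, and in the ideal spin-1/2 Heisenberg chain this
transport is ballistic \cite{znp}. A flash experiment \cite{parker,flash},
however, heats and probes the lattice. The magnetic carriers are seen only
through the energy they exchange with the phonons.

This exchange is usually described by the Sanders-Walton (SW) model \cite{sw},
where both subsystems diffuse. Zavitsanos and Zotos (ZZ) \cite{zz} made the
magnetic subsystem ballistic. They found that the steady state conductivity
keeps the SW form, whereas a heat pulse can split into two peaks. They showed
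the splitting, and a non-monotonic rear-face signal, for one set of parameters
and left open the range in which these effects exist.

Related equations describe run-and-tumble particles. For a particle that runs
and diffuses simultaneously, Malakar et al.\ \cite{malakar} located the loss of
unimodality numerically from the central curvature of the density. For one that
alternates between the two motions, as the energy does here, Santra, Olsen and
Gupta \cite{santra} obtained the Fourier-Laplace propagator, its cumulants and
its short and long time forms. Bernstein functions, our main tool, have been
used to study positivity and shape for generalized telegraph and Jeffreys
equations \cite{bf}. To our knowledge, no criterion for the peaks in the ZZ
model has been given. Below we prove necessary conditions and sufficient ones,
with no assumption of fast relaxation, and then treat the rear-face signal.

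In the ZZ model the deviations from equilibrium of the phonon temperature $T_p$
and of the temperatures $T_\pm$ of right and left moving carriers obey
\begin{eqnarray}
&&\partial_tT_p=D\,\partial_x^2T_p+a\,(T_m-T_p),
\nonumber\\
&&\partial_tT_\pm\pm v\,\partial_xT_\pm=b\,(T_p-T_\pm).
\label{model}
\end{eqnarray}
Here $a=c_m/(C\tau)$, $b=c_p/(C\tau)$, $C=c_p+c_m$, $\tau$ is the relaxation
time and $T_m=\langle T_++T_-\rangle/2$. ZZ have a single speed $v$. Since an
integrable chain has a continuum of them \cite{ghd}, we allow at first any
distribution of speeds $v>0$. The brackets are the average over speeds,
weighted by specific heat.

For a single speed the conductivities are $\kappa_p=c_pD$ and
$\tilde\kappa_m=c_mv^2/b$ \cite{zz}. The unbounded problem then depends on two
dimensionless numbers,
\begin{equation}
X=\frac{c_p}{c_m}=\frac ba,\qquad
Y=\sqrt{\frac{\kappa_p}{\tilde\kappa_m}}=\frac bv\sqrt{\frac Da}.
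\label{XY}
\end{equation}

We start from $T_p=\delta(x)$, $T_\pm=0$ on the infinite line. By symmetry this
also describes a semi-infinite sample flashed at its insulated face. Let
$\sigma=s+b$ and $\Delta=a-b$. The Fourier-Laplace transform of $T_p$ is
\begin{eqnarray}
&&\hat T(q,s)=\frac{1}{P^{-1}-ab\langle M\rangle}
=\sum_{n\ge0}(ab)^nP^{n+1}\langle M\rangle^n,
\nonumber\\
&&P=\frac1{\sigma+\Delta+Dq^2},\qquad M=\frac{\sigma}{\sigma^2+v^2q^2}.
\label{series}
\end{eqnarray}
The series converges for $s>0$. Its $n$th term is the nonnegative contribution
of energy that has made $n$ magnetic flights. We write $T(q,t)$ for the Fourier
transform alone.

We call a nonnegative profile {\it single-peaked} if it is even and
non-increasing in $|x|$, with a term $\delta(x)$ allowed. Otherwise $T_p$ has a
pair of maxima away from the origin, which we call {\it side peaks}.
Single-peaked profiles are the positive superpositions of centered boxes
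(Khinchin). They are preserved by convolution (Wintner) and by weak limits
\cite{dj}. Hence the class ${\cal U}$ of transforms
\begin{equation}
F(q,s)=\int\nu(dr,dt)\,e^{-st}\,\frac{\sin qr}{qr},\qquad\nu\ge0,
\label{cone}
\end{equation}
is closed under products and positive superpositions. If $\hat T\in{\cal U}$,
then $T_p$ is single-peaked at every time, because $T(q,t)$ is continuous in
$t$.

For instance, $P\in{\cal U}$, since it is a damped Gaussian. In the SW model
$M$ is replaced by a second damped Gaussian, so that model never has side
peaks. In (\ref{series}), $M$ consists of two moving fronts and is not in
${\cal U}$.

We also need the following standard facts \cite{ssv}. A function of $s>0$ is
completely monotone (CM) if and only if it is the Laplace transform of a
positive measure. Products, positive superpositions and limits of CM functions
are CM. A positive function $\phi$ with CM derivative is a Bernstein function.
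In that case $\sqrt\phi$ is Bernstein, and $1/\phi$ and $e^{-x\phi}$, $x>0$,
are CM. A positive function whose analytic continuation maps the upper half
plane into itself is a (complete) Bernstein function.

Writing a profile as the integral of its slope, we see that $F\in{\cal U}$
whenever $-\partial_xF(x,s)$ is CM for every $x>0$. For $F=(q^2+k^2)^{-j-1}$
this slope is $E_j/2$, where
\begin{equation}
E_j=\frac1{j!}\Big(-\frac{\partial}{\partial k^2}\Big)^je^{-kx}
=\sum_{l=j}^{2j}e_{jl}\,\frac{x^{2j-l}}{k^{l}}\,e^{-kx},
\label{Ej}
\end{equation}
with $e_{jl}\ge0$. Indeed, each application of $-(2k)^{-1}\partial_k$ keeps the
coefficients nonnegative and raises $l$ by one or two.

\bigskip
We first consider $c_m\le c_p$, that is $\Delta\le0$, and show that every term
of (\ref{series}) is in ${\cal U}$. Take $D>0$ and set
$P_0=1/(\sigma+Dq^2)\in{\cal U}$. Since $P=\sum_{j\ge0}|\Delta|^jP_0^{j+1}$, it
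is enough to treat
\begin{equation}
H_n=\frac{\sigma^n}{(\sigma+Dq^2)^{n+1}\prod_{i=1}^n(\sigma^2+v_i^2q^2)}
\end{equation}
for $n\ge1$ and arbitrary speeds $v_i$.

Feynman's formula writes a product of $N$ factors $(q^2+z_i)^{-1}$ as the
average of $(q^2+\sum_i\theta_iz_i)^{-N}$ over the simplex $\theta_i\ge0$,
$\sum_i\theta_i=1$. Thus $H_n$ is a positive superposition of
\begin{equation}
\frac{\sigma^n}{(q^2+k^2)^{2n+1}},\qquad k^2=\sigma(u_1+u_2\sigma),
\label{feyn}
\end{equation}
with constants $u_1,u_2>0$. The function $k=\sqrt\sigma\sqrt{u_1+u_2\sigma}$
preserves the upper half plane, so $1/k$ and $e^{-kx}$ are CM. By (\ref{Ej})
with $j=2n$, the slope of (\ref{feyn}) is a positive combination of
\begin{equation}
\frac{\sigma^n}{k^l}\,e^{-kx}
=\frac{1}{(u_1+u_2\sigma)^n}\,\frac{1}{k^{\,l-2n}}\,e^{-kx},\quad l\ge2n.
\end{equation}
All three factors are CM, so $H_n\in{\cal U}$. The case $D=0$ follows as a weak
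limit. We have shown:

{\it (I) If $c_m\le c_p$, the phonon temperature is single-peaked at all times,
for every $D$, $\tau$ and distribution of speeds.}

To see that this threshold is exact, let $\Delta>0$ and $D=0$, and suppose that
all speeds are at least $v_0>0$. The $n=0$ term is $e^{-at}\delta(x)$. For
$n\ge1$ we combine the $n$ magnetic denominators by Feynman's formula, which
now gives $k=\sigma/u$ with a constant $u>0$. By (\ref{Ej}) with $j=n-1$, the
slope is a positive superposition of
\begin{equation}
e^{-\sigma x/u}\,\frac{\sigma^{n-l}}{(\sigma+\Delta)^{n+1}},\qquad l\ge n-1.
\end{equation}
For $l\ge n$ this is CM. For $l=n-1$ it is, up to a positive factor, the
transform of $t^{n-1}e^{-at}(1-t\Delta/n)$ delayed by $x/u$. Hence $T_p$ is
single-peaked for $t\le1/\Delta$.

For later times we look near $x=0$. The $n=1$ term is
\begin{equation}
\frac{ab}2\,e^{-at}\Big\langle\frac1v\Big(t-\frac{|x|}v\Big)_+
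e^{\Delta|x|/v}\Big\rangle .
\end{equation}
To bound the terms $n\ge2$, note that $\sigma/(\sigma+\Delta)$ is the transform
in $\sigma$ of a measure of total variation 2. The inverse transform of
$(\sigma^2+v^2q^2)^{-1}$ is $\sin(vqt)/(vq)$. Its convolution with
$e^{-\Delta t}$ is at most $2/(vq)^2$ in modulus. The $n$th term of
$e^{bt}T(q,t)$ is therefore bounded by
\begin{equation}
2\,(2ab)^n\,t^{n-1}\,(v_0|q|)^{-n-1}.
\end{equation}
The sum over $n\ge2$ is $O(|q|^{-3})$ at large $|q|$. In real space it is thus
continuously differentiable and, being even, flat at the origin. Only $n=1$
contributes to the derivative there,
\begin{equation}
\partial_xT_p(0^+,t)=\frac{ab}2\,\langle v^{-2}\rangle\,e^{-at}\,(t\Delta-1).
\end{equation}
This is positive for $t>1/\Delta$. A weak limit of single-peaked profiles is
single-peaked, so the side peaks also survive a small $D$. Therefore:

{\it (II) Let $c_m>c_p$, with speeds bounded away from zero. For $D=0$, side
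peaks are present exactly when}
\begin{equation}
t>t_*=\frac{c_m+c_p}{c_m-c_p}\,\tau .
\label{onset}
\end{equation}
{\it At each such time they are present for all sufficiently small $D>0$.}

\bigskip
Next we ask how much phonon diffusion removes the peaks when $c_m>c_p$. From
here on there is a single speed, as in ZZ. We take $D>0$ and units with $v=1$.
The terms of (\ref{series}) need no longer be single-peaked one by one, so we
use a different expansion.

With $A=(s+a)/D$, the transform factorizes as
\begin{eqnarray}
&&\hat T=\frac{q^2+\sigma^2}{D\,(q^2+k_1^2)(q^2+k_2^2)},\quad
k_1^2+k_2^2=A+\sigma^2,
\nonumber\\
&&k_1^2k_2^2=A\sigma^2-\frac{ab\,\sigma}D=\frac{\sigma s(s+a+b)}D .
\end{eqnarray}
For $s>0$ the discriminant $(A-\sigma^2)^2+4ab\sigma/D$ is positive, and we can
take $0<k_1<k_2$. Put $R=k_1k_2$ and $S=k_1+k_2$, so that
$S^2=A+\sigma^2+2R$. By partial fractions, for $x>0$,
\begin{equation}
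h\equiv-2D\,\partial_x\hat T(x,s)=w\,e^{-k_1x}+(1-w)\,e^{-k_2x},
\end{equation}
where $w=(\sigma^2-k_1^2)/(k_2^2-k_1^2)$. We now define
\begin{equation}
g=\frac{A+R}S,\quad \mu=\frac{\sigma^2+R}S,\quad
\chi=\frac{ab\,\sigma}{DS^2}.
\end{equation}
Substituting the expressions for $S^2$ and $R^2$ gives
$\mu=wk_2+(1-w)k_1$ and
\begin{eqnarray}
&&g+\mu=S,\qquad g\mu=R+\chi,
\label{id1}\\
&&g^2=A-\chi,\qquad \mu^2=\sigma^2-\chi .
\label{id2}
\end{eqnarray}
By (\ref{id1}), the Laplace transform of $h$ in $x$ is
\begin{eqnarray}
\int_0^\infty e^{-px}h\,dx&=&\frac{p+\mu}{(p+g)(p+\mu)-\chi}
\nonumber\\
&=&\sum_{n\ge0}\frac{\chi^n}{(p+g)^{n+1}(p+\mu)^n}.
\label{resum}
\end{eqnarray}
Thus $h$ is a sum of convolutions in $x$ of $e^{-gx}$ and $e^{-\mu x}$,
multiplied by $\chi^n$. The $n$th term is at most $\chi^nx^{2n}/(2n)!$, so the
sum converges for all $x$.

The identities (\ref{id2}) reduce the problem to the single function $\chi$.
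Suppose that $\chi$ is CM. Then $A-\chi$ is positive and has a CM derivative,
so $g$ is Bernstein and $e^{-gx}$ is CM. Moreover, since $\chi<\sigma^2$,
Taylor expansion in $k^2$ gives
\begin{equation}
e^{-\mu x}=\sum_{j\ge0}\chi^j\,E_j\big|_{k=\sigma},
\end{equation}
which is CM by (\ref{Ej}). All terms of $h$ are then CM, and
$\hat T\in{\cal U}$.

It remains to find when $\chi$ is CM. We have $\chi=ab/(D\Phi)$, with
\begin{eqnarray}
&&\Phi=\frac{S^2}\sigma
=\sigma+\frac1D+\frac{\Delta}{D\sigma}+2\sqrt{\frac fD},
\nonumber\\
&&f=s+\frac{as}{s+b}.
\end{eqnarray}
It suffices that $\Phi$ be Bernstein. Both $f$ and $\sqrt f$ preserve the upper
half plane. The function $\sqrt f$ has no poles and grows like $\sqrt s$, so
its spectral representation gives
\begin{equation}
\Phi'(s)=1+\frac2{\pi\sqrt D}\int_0^\infty
\frac{\rho(\xi)\,d\xi}{(s+\xi)^2}-\frac{\Delta/D}{(s+b)^2},
\label{phi}
\end{equation}
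where $\rho(\xi)={\rm Im}\sqrt{f(-\xi+i0)}\ge0$. On $0<\xi<b$,
\begin{equation}
\rho(\xi)=\sqrt{\frac{\xi\,(a+b-\xi)}{b-\xi}}\ge\sqrt{\frac{a\,\xi}{b-\xi}}.
\end{equation}
Since $\int_0^b\sqrt{\xi/(b-\xi)}\,d\xi=\pi b/2$, this interval carries a
weight of at least $b\sqrt{a/D}$ in (\ref{phi}). For $\xi<b$ the difference
$(s+\xi)^{-2}-(s+b)^{-2}$ is CM. The negative term is therefore absorbed, and
$\Phi'$ is CM, whenever $\Delta\le b\sqrt{aD}$. By (\ref{XY}) this is the
condition $X+Y\ge1$. Together with (I), we obtain:

{\it (III) In the ZZ model, side peaks can occur at some time only if}
\begin{equation}
\frac{c_p}{c_m}+\sqrt{\frac{\kappa_p}{\tilde\kappa_m}}<1 .
\label{main}
\end{equation}

By convolution, (I) and (III) hold for any single-peaked initial phonon pulse,
including a Gaussian.

\bigskip
We now show that side peaks do occur in a substantial part of the triangle
$X+Y<1$. For this we need the individual Fourier modes. We restore $v$, take
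$q>0$, and suppose that $\gamma=\Delta+Dq^2>0$. The poles of $\hat T$ are the
zeros of the ZZ characteristic polynomial,
\begin{equation}
{\cal F}(\sigma)=(\sigma+\gamma)(\sigma^2+v^2q^2)-ab\,\sigma .
\label{cubic}
\end{equation}
As ${\cal F}(-\gamma)>0$, there is a root $-\beta<-\gamma$. The other two have
sum $2\alpha=\beta-\gamma>0$ and product $\gamma v^2q^2/\beta$. The equation
${\cal F}(-\beta)=0$ reads
\begin{equation}
2\alpha\Big(\beta+\frac{v^2q^2}{\beta}\Big)=ab,\qquad\beta=\gamma+2\alpha .
\label{alpha}
\end{equation}
When these two roots are $z=\alpha+i\omega$ and $\bar z$, with $\omega>0$, the
residues give
\begin{eqnarray}
e^{bt}\,T(q,t)&=&\frac{ab\,|z|\,e^{\alpha t}\cos(\omega t-\vartheta)}
{\omega\,|z+\gamma|\,|z+\beta|}
\nonumber\\
&&+\,\frac{\beta^2+v^2q^2}{|z+\beta|^2}\,e^{-\beta t},
\label{mode}
\end{eqnarray}
with $\vartheta=\arctan(\alpha/\omega)+\arg(z+\gamma)+\arg(z+\beta)$. The
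uniform mode is $T(0,t)=(b+ae^{-(a+b)t})/(a+b)$.

The minimum of $\sin u/u$ is $-0.217\ldots$, so a superposition of centered
boxes satisfies
\begin{equation}
T(q,t)>-0.22\,T(0,t).
\label{test}
\end{equation}
We show that this fails whenever $X\le1/9$ and $Y\le1/6$. Use units $b=v=1$,
so that $a=1/X$ and $D=aY^2$, and choose $q=3$. Let $G=X\gamma=1-X+9Y^2$ and
$B=X\beta=G+2\alpha X$. Then $8/9\le G\le5/4-X$, and (\ref{alpha}) becomes
$2\alpha=B/(B^2+9X^2)$. We find successively
\begin{eqnarray}
&&\alpha\le1/(2B)\le9/16,\quad B\le5/4+X/8\le1.264,
\nonumber\\
&&\alpha\ge B/(2B^2+2/9)\ge0.369,
\nonumber\\
&&9\ge9G/B\ge9\,(1-X/B^2)\ge7.73 .
\end{eqnarray}
The product of the two roots is $9G/B$, so they are complex, with
$2.72\le\omega\le3$.

Now take $t=(\pi+\vartheta)/\omega$. From
$0<\vartheta\le\alpha/\omega+2\omega/\gamma$ and $\gamma\ge8$ we get
$1.04\le t\le1.49$, and hence $ae^{-at}<8\cdot10^{-4}$. Furthermore,
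\begin{eqnarray}
&&X^2|z+\gamma|^2\le(5/4-7X/16)^2+9X^2\le1.25^2,
\nonumber\\
&&X^2|z+\beta|^2\le(1.264+1/16)^2+1/9\le1.37^2 .
\end{eqnarray}
The last fraction in (\ref{mode}) is at most $1+9/64$, and $\beta+1\ge a$.
Therefore
\begin{equation}
a\,T(3,t)\le-\frac{e^{-0.631\cdot1.49}}{1.25\cdot1.37}+0.001<-0.226,
\end{equation}
whereas $aT(0,t)\le1+ae^{-at}<1.001$. This violates (\ref{test}).

For small $X$ we can reach larger $Y$ by testing the central curvature, as was
done numerically in Ref.~\cite{malakar}. In the same units, (\ref{series})
reads
\begin{eqnarray}
&&e^t\,T(q,t)=e^{-\gamma t}
\nonumber\\
&&\quad+\sum_{n\ge1}a^n\int_0^t\frac{u^ne^{-\gamma u}}{n!}\,M_n(q,t-u)\,du .
\end{eqnarray}
Here $M_n$ is the $n$-fold time convolution of $\cos qt$, so
$|M_n|\le t^{n-1}/(n-1)!$. Let $X\to0$ while $Y$ tends to a value in
$[1/6,1/2]$. Then $\gamma/a\to1+Y^2q^2$, and dominated convergence gives, for
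$t>0$,
\begin{equation}
a\,e^t\,T(q,t)\to\sum_{n\ge1}\frac{M_n(q,t)}{(1+Y^2q^2)^{n+1}}.
\label{limit}
\end{equation}
The limit is continuous in $q$, so the rescaled profiles converge weakly. It is
also $O(q^{-4})$, so the limiting profile is twice continuously differentiable.
Its curvature at the origin is $-Y^{-3}\sum_nI_n$, with
\begin{equation}
I_n=\int\frac{dk}{2\pi}\,\frac{k^2\,M_n(k/Y,t)}{(1+k^2)^{n+1}}.
\end{equation}

At $t=2Y\le1$ we have $M_1=\cos2k$ and $M_2=(t/2)[\cos2k+\sin(2k)/(2k)]$. These
give $I_1=-e^{-2}/4$ and $I_2=te^{-2}/16$. For $n\ge3$ we use
$\int k^2(1+k^2)^{-4}dk=\pi/16$ to get $I_n\le t^{n-1}/[32\,(n-1)!]$. Hence
\begin{equation}
\sum_nI_n\le-\frac{3}{16e^2}+\frac{e-2}{32}<-0.002 .
\end{equation}
The limiting profile has a strict minimum at the origin, so it is not a weak
limit of single-peaked ones. Since $[1/6,1/2]$ is compact, side peaks occur on
this whole interval once $X$ is small enough. Combining the two tests:

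{\it (IV) Side peaks occur whenever $c_m\ge9c_p$ and
$\tilde\kappa_m\ge36\kappa_p$, at a time between $C\tau/c_p$ and
$1.5\,C\tau/c_p$. There is also a constant $K$ such that they occur whenever
$c_m\ge Kc_p$ and $\tilde\kappa_m\ge4\kappa_p$.}

These peaks persist for a sufficiently narrow pulse of finite width, again by
the weak limit argument. For $c_m\ge Kc_p$, results (III) and (IV) bracket the
speed that is needed. With $v_1=b\sqrt{D/a}$, there are no side peaks for
$v\le v_1$, and there are side peaks for $v\ge2v_1$.

\bigskip
Finally we consider a flash experiment on a sample $0<x<L$, with the ZZ
boundary conditions $\partial_xT_p=0$ and $T_+=T_-$ at both faces. We take
$c_m\ge c_p$ and $D>0$. For a pulse deposited in the phonons at $x=0$, the
rear-face signal is proportional to
\begin{equation}
T(0,t)+2\sum_{n\ge1}(-1)^n\,T(q_n,t),\qquad q_n=\frac{\pi n}L .
\label{rear}
\end{equation}
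The two leading roots of (\ref{cubic}) have positive sum and product. They are
real exactly when ${\cal F}$ has a positive zero, that is, when
\begin{equation}
\Psi(q)\equiv\min_{\sigma>0}\,(\sigma+\gamma)
\Big(\sigma+\frac{v^2q^2}\sigma\Big)\le ab .
\label{psi}
\end{equation}
Expanding the product gives a lower bound, and setting $\sigma=vq$ an upper
one,
\begin{equation}
v^2q^2+2\gamma vq<\Psi(q)\le2v^2q^2+2\gamma vq .
\label{psib}
\end{equation}
The function $\Psi$ increases strictly and continuously from $0$ to $\infty$,
so $\Psi(q_c)=ab$ has a unique solution $q_c$.

The mode $n=1$ always decays most slowly. To see this, regard the left side of
(\ref{alpha}) as a function of $\alpha$ and $q^2$. It increases with $\alpha$,
and its derivative in $q^2$ is $2\alpha[D+v^2(\Delta+2\alpha)/\beta^2]>0$. Thus
$\alpha$ decreases strictly with $q$. For $q\le q_c$ the largest real root is
at least $\alpha$. It also decreases strictly, because ${\cal F}$ grows with
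$q$ at fixed $\sigma>0$. The transient of $T(0,t)$ corresponds to $\sigma=-a$
and is faster still.

For large $n$, (\ref{mode}) bounds $e^{bt}|T(q_n,t)|$ by a constant times
$n^{-4}e^{\alpha(q_n)t}+e^{-Dq_n^2t}$. The sum over $n\ge2$ is therefore
negligible at late times. If $q_1>q_c$, the leading term is the cosine in
(\ref{mode}), whose amplitude is nonzero. If $q_1\le q_c$, it comes from the
largest real root, simple or double, and has a positive coefficient. It enters
(\ref{rear}) with a minus sign. We conclude:

{\it (V) For $c_m\ge c_p$ and $D>0$, the rear-face temperature crosses its
final value infinitely often if and only if $L<L_c=\pi/q_c$. For $L\ge L_c$ it
eventually stays below that value.}

Oscillation of individual modes has been analyzed through a similar cubic in a
hyperbolic electron-phonon model \cite{awad}. Such ringing has no counterpart
in the SW model, whose decay rates are all real.

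To apply these results, consider SrCuO$_2$ in the experiment of
Ref.~\cite{flash}. There $c_p\simeq2.8\cdot10^6$~J/Km$^3$ and
$c_m\simeq3\cdot10^4$~J/Km$^3$ \cite{zz}. The magnetic specific heat is two
orders of magnitude below the threshold. By (I), no value of the poorly known
$\tau$, and no spinon dispersion, can split a freely spreading pulse in this
model. A search should instead go to low temperatures, where $c_m\propto T$
overtakes $c_p\propto T^3$, and to samples where $\tilde\kappa_m$ still exceeds
$\kappa_p$.

The parameters quoted for the numerical example of ZZ give $X=1/9$ and
$Y=1/6000$. They are covered by (IV), and would be even with a speed a thousand
times smaller. By (\ref{psib}) they also satisfy $L<L_c$, in agreement with the
non-monotonic rear-face signal reported there.

In conclusion, ballistic magnetic transport produces side peaks in the phonon
temperature only if the magnetic system dominates both the specific heat and
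the conductivity, as quantified by (\ref{main}). This condition involves only
equilibrium and steady state quantities, so it can be tested before a dynamic
experiment is attempted. The specific heat threshold is exact, and for large
$c_m/c_p$ the threshold speed is known to within a factor of two.

We have not determined the exact boundary of the side-peak region inside the
triangle $X+Y<1$. Results (I)--(IV) concern a pulse without reflections from a
far face, and (V) does not exclude an early overshoot when $L\ge L_c$. All
results assume one relaxation time, and their extension to mode dependent
spin-phonon scattering remains open.

\begin{thebibliography}{99}

\bibitem{hess}
C. Hess, Phys. Rep. {\bf 811}, 1 (2019).

\bibitem{znp}
X. Zotos, F. Naef and P. Prelov\v{s}ek, Phys. Rev. B {\bf 55}, 11029 (1997).

\bibitem{parker}
W. J. Parker, R. J. Jenkins, C. P. Butler and G. L. Abbott,
J. Appl. Phys. {\bf 32}, 1679 (1961).

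\bibitem{flash}
M. Montagnese et al., Phys. Rev. Lett. {\bf 110}, 147206 (2013).

\bibitem{sw}
D. J. Sanders and D. Walton, Phys. Rev. B {\bf 15}, 1489 (1977).

\bibitem{zz}
P. Zavitsanos and X. Zotos, {\it Ballistic magnetic thermal transport coupled
to phonons}, arXiv:2102.08718 (2021).

\bibitem{malakar}
K. Malakar, V. Jemseena, A. Kundu, K. Vijay Kumar, S. Sabhapandit,
S. N. Majumdar, S. Redner and A. Dhar, J. Stat. Mech. (2018) 043215;
arXiv:1711.08474.

\bibitem{santra}
I. Santra, K. S. Olsen and D. Gupta, arXiv:2408.16643 (2024).

\bibitem{bf}
K. G\'orska, A. Horzela, E. K. Lenzi, G. Pagnini and T. Sandev,
arXiv:2006.04796 (2020);
E. Bazhlekova and I. Bazhlekov, Fractal Fract. {\bf 4}, 32 (2020);
E. Awad, T. Sandev, R. Metzler and A. Chechkin,
Int. J. Heat Mass Transf. {\bf 181}, 121839 (2021).

\bibitem{ghd}
O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura,
Phys. Rev. X {\bf 6}, 041065 (2016);
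B. Bertini, M. Collura, J. De Nardis and M. Fagotti,
Phys. Rev. Lett. {\bf 117}, 207201 (2016).

\bibitem{dj}
S. Dharmadhikari and K. Joag-Dev, {\it Unimodality, Convexity, and
Applications} (Academic Press, 1988), Chap. 1.

\bibitem{ssv}
R. L. Schilling, R. Song and Z. Vondra\v{c}ek, {\it Bernstein Functions: Theory
and Applications}, 2nd ed. (De Gruyter, 2012), Chaps. 1, 3 and 6.

\bibitem{awad}
E. Awad, W. Dai and S. Sobolev, arXiv:2403.09684 (2024).

\end{thebibliography}
\end{document}
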